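# Strong continuous measurement of a Bose-Einstein condensate: a stochastic Gross-Pitaevskii equation with phase noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ interacting bosons in two dimensions under continuous dispersive imaging of a strength that does not decrease with $N$. Although the measurement strongly squeezes the atom number, we prove that the gas stays condensed in each single run, for any nonzero detector efficiency. The condensate obeys the stochastic Gross-Pitaevskii equation of Dalvit, Dziarmaga and Onofrio with the measurement noise $dW$ replaced by $i\,dW$, while the original equation gives the wrong limit. The depleted fraction is of order $N^{-1/2}$, and this order is sharp. We also obtain the leading term of the conditional number fluctuations.

## I. Introduction

A quantum system under observation follows a random trajectory, fixed by the record of the detector. Bose-Einstein condensates offer a macroscopic example, since off-resonant light can image the same cloud many times. The state conditioned on the images is an $N$-body wavefunction, and one would like to replace it with a single orbital.

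Dalvit, Dziarmaga and Onofrio [1] proposed such a replacement for weak measurements. Using a product ansatz, they obtained a stochastic Gross-Pitaevskii (SGP) equation whose noise acts on the modulus of the orbital. They also argued that a strong measurement squeezes the atom number and takes the gas outside the mean-field description. At large $N$ this leaves a gap. Their weak measurement condition forces the strength to be $O(1/N)$, and the noise then vanishes on finite time intervals. A finite backaction requires the strong regime.

Later work used Hartree-Fock and phase-space filters [2,3], or Gaussian fluctuations around a given mean field [4]. Closest to our result, Javanainen, Lee and Ruostekoski [5,6] unraveled a truncated Wigner equation into classical trajectories with phase noise, and argued that these represent individual runs. That argument does not control the conditional many-body state, nor does it express the noise through the record. For a single particle, Bauer, Bernard and Jin [7] discussed a Langevin limit of position monitoring. Rigorous mean-field limits of measured systems were obtained in [8–10], but there each atom has its own detector and its own noise, whereas light couples to all atoms together.

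We therefore ask: *is a strongly imaged gas still a condensate, and which equation does it obey in a given run?*

Section II contains the model and the answer. Sections III and IV give preliminary estimates and treat a gas in a random potential, using Pickl's counting method [11]. In Section V we show that the record determines this potential, so that the measured gas stays condensed. Section VI adapts the localization argument of Halliwell and Zoupas [12] to compute the squeezing. The proof is completed in Section VII.

## II. Conditional dynamics of an imaged Bose gas

We set $\hbar=m=1$ and work on the torus $\mathbb T^2$, for times $t\le T$. Write $d\Gamma(a)=\sum_j a_j$ and $\mathcal V[z]=(N-1)^{-1}\sum_{i<j}z(x_i,x_j)$. The Hamiltonian is

$$H=d\Gamma(-\tfrac12\Delta+U)+\mathcal V[w_N(x-y)].$$

Here $U$ is real and smooth, and $w_N$ is the periodization of $N^{2\beta}w(N^\beta x)$. We take $w\in C_c^\infty(\mathbb R^2)$ even and nonnegative, and $0\le\beta\le1/8$. For $\beta>0$ the interaction tends to a contact potential of strength $g=\int w$. The initial state is $\phi_0^{\otimes N}$, with $\phi_0$ smooth and normalized.

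The measured observables are $L_k=d\Gamma(\ell_k)$, $k=1,\dots,M$. The $\ell_k$ are real analytic, real valued and independent of $N$, and $1,\ell_1,\dots,\ell_M$ are linearly independent. With $\delta A=A-\langle A\rangle$, the conditional state and the record obey

$$d\Psi=\Big[-iH-\tfrac12\sum_k(\delta L_k)^2\Big]\Psi\,dt+\sum_k\delta L_k\Psi\,dW_k,\qquad dY=2\langle L\rangle dt+dW. \tag{1}$$

The innovation $W$ is a standard Brownian motion. This is the $N$-body equation of [1], with kernel $K(x,y)=\frac12\sum_k\ell_k(x)\ell_k(y)$. It covers the imaging kernel of [1] in a periodic box, cut off at the photon wavenumber. For fixed $N$ the state stays smooth, because the $L_k$ and $e^{-iHt}$ are bounded on every Sobolev space. This justifies the Itô calculus below.

Let $\gamma_t$ be the one-body density matrix of $\Psi_t$, with trace one, and let $V_{kl}=\langle\delta L_k\,\delta L_l\rangle$. A detector of efficiency $\eta\in(0,1]$ records $Y^\eta=Y+(\eta^{-1}-1)^{1/2}Y'$, with $Y'$ an independent Brownian motion. Its user assigns the density matrix $\gamma^\eta_t=\mathbb E[\gamma_t\mid Y^\eta_s,\ s\le t]$.

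Our equation, in Stratonovich form, is

$$d\phi=-i\big[-\tfrac12\Delta+U+w_N*|\phi|^2\big]\phi\,dt+i\sum_k\ell_k\phi\circ dW_k, \tag{2}$$

with the same $W$ as in (1). Put $G_{kl}(\phi)=\int\nabla\ell_k\cdot\nabla\ell_l\,|\phi|^2$. We write $A_N=O_P(a_N)$ if for every $\varepsilon>0$ there is $C$ with $\limsup_N\mathbb P(|A_N|>Ca_N)\le\varepsilon$.

**Theorem.** Fix any $T<\infty$.

(a) For each $t\le T$,
$$1-\langle\phi_t,\gamma_t\phi_t\rangle=O_P(N^{-1/2}).$$
The same holds for the integral over $[0,T]$, and with $\gamma_t^\eta$ in place of $\gamma_t$.

(b) The number fluctuations satisfy
$$\int_{N^{-1/2}}^T\big|N^{-1/2}V_t-\tfrac12G(\phi_t)^{1/2}\big|^2dt=O_P(N^{-1/2}).$$

(c) The rate in (a) is optimal for any choice of orbital. For each $\varepsilon>0$ there is $c>0$ such that, for large $N$ and with probability at least $1-\varepsilon$, the largest eigenvalue of $\gamma_t$ is at most $1-cN^{-1/2}$ outside a set of times of measure at most $\varepsilon$.

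(d) If $\beta>0$, part (a) holds with error $O_P(N^{-4\beta})$ when $w_N*|\phi|^2$ is replaced by $g|\phi|^2$ in (2). For $\beta=1/8$ this is again $N^{-1/2}$.

## III. The orbital and its fluctuations

Throughout,
$$\theta=N^{-1/4},\qquad\tau=\theta^2,\qquad\kappa=N^{2\beta}\le\theta^{-1}.$$
The symbol $\lesssim$ hides constants independent of $N$ and $t$, which may depend on a radius $R$ chosen later. Norms of vector-valued quantities are summed in square over channels.

We need the current, its commutator with $L$, and the force:

$$P_k=\frac iN[H,L_k]=\frac{d\Gamma(\pi_k)}N,\qquad \mathcal G_{kl}=i[P_k,L_l]=\frac{d\Gamma(\nabla\ell_k\cdot\nabla\ell_l)}N,\qquad F_k=i[H,P_k],$$

where $\pi_k=-i(\nabla\ell_k\cdot\nabla+\frac12\Delta\ell_k)$. Both $H/N$ and $F_k$ have the form $(d\Gamma(a)+\mathcal V[z])/N$. Here $a$ is a symmetric second-order differential operator, and $z$ is real and symmetric with

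$$|z|\lesssim\kappa,\qquad\sup_x\int|z(x,y)|\,dy\lesssim1. \tag{3}$$

For $F_k$ this follows from $z=-(\nabla\ell_k(x)-\nabla\ell_k(y))\cdot\nabla w_N(x-y)$. The expectations of $H/N,P,\mathcal G,F$ in $\phi^{\otimes N}$ are denoted by $E(\phi),v(\phi),G(\phi),f(\phi)$.

For a bounded measurable path $B$ in $\mathbb R^M$, define $\phi_t[B]=e^{-i\ell\cdot B_t}u_t[B]$, where $u_0=\phi_0$ and

$$i\partial_tu=\big[\tfrac12(-i\nabla-\nabla\ell\cdot B_t)^2+U+w_N*|u|^2\big]u.$$

This is the usual gauge transformation for multiplicative noise [13], and $\phi[-W]$ solves (2). The current along the path is

$$v_t[B]:=v(\phi_t[B])=v(u_t)-G(u_t)B_t. \tag{4}$$

For Brownian $B$, Itô's formula gives

$$dv=f\,dt-G\,dB,\qquad dE=-v\cdot dB+\tfrac12\operatorname{tr}G\,dt. \tag{5}$$

We call *admissible* the orbitals $u_t[B]$ and $\phi_t[B]$ with $\sup|B|\le R+4$.

**Lemma 1.** Solutions are global, admissible orbitals are bounded in every $H^s$, and $\|\partial_tu\|\lesssim1$. On admissible orbitals $E,v,G,f$ are Lipschitz in $L^2$, and $G$ and the variance of $\ell_1$ are bounded below by some $c>0$. For paths bounded by $R+4$,

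$$\|u_t[B]-u_t[B']\|\lesssim\int_0^t|B-B'|,\qquad |B_t-B'_t|\lesssim|v_t[B]-v_t[B']|+\int_0^t|B-B'|. \tag{6}$$

At the final time $t$, the second estimate needs a bound on only one of $B_t,B_t'$.

*Proof.* The derivative of $E(u)$ is $B\cdot f(u)$ plus the expectation of a first-order operator. By (3) and $\|u\|_4^4\lesssim\|u\|^2\|u\|_{H^1}^2$, it is $\lesssim1+\|u\|^2_{H^1}$. Since $w\ge0$, Gronwall's lemma bounds the $H^1$ norm.

The usual commutator and product estimates give $\frac d{dt}\|u\|_{H^s}\lesssim(1+\|u\|_\infty^2)\|u\|_{H^s}$. At bounded $H^1$ norm, the Brezis-Gallouët inequality [14] gives $\|u\|_\infty^2\lesssim\log(2+\|u\|_{H^2})$. This bounds all Sobolev norms, also for the contact interaction. The Lipschitz properties follow, and the $L^2$ estimate for $u[B]-u[B']$ gives the first part of (6).

For $e\ne0$ the analytic field $\nabla(e\cdot\ell)$ is nonzero almost everywhere, so $G(u)>0$ for every normalized $u$. Likewise the variance of $\ell_1$ is positive. Compactness of $H^1\subset L^2$ makes both bounds uniform. Finally, (4) gives

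$$G(u)(B_t-B_t')=v_t[B']-v_t[B]+v(u)-v(u')+(G(u')-G(u))B'_t,$$

which proves the second part of (6). ∎

By Gronwall's lemma, the current thus determines the orbital in a stable way:

$$\|\phi_t[B]-\phi_t[B']\|\lesssim|v_t[B]-v_t[B']|+\int_0^t|v_s[B]-v_s[B']|\,ds. \tag{7}$$

We now count excitations. Let $p=|\phi\rangle\langle\phi|$, $q=1-p$, $n_\phi=d\Gamma(q)/N$ and $\alpha(\phi)=\langle n_\phi\rangle=1-\langle\phi,\gamma\phi\rangle$. We use two elementary bounds, the second for bounded $a$:

$$n_{\phi'}\le2n_\phi+2\|\phi-\phi'\|^2,\qquad\big\|(d\Gamma(a)/N-\langle\phi,a\phi\rangle)\Psi\big\|^2\lesssim\|a\|^2(\alpha(\phi)+N^{-1}). \tag{8}$$

Let $\Pi_j$ project on the states with $j$ atoms outside $\phi$.

**Lemma 2.** Let $\phi$ be admissible and let $z$ satisfy (3). Put $z_\phi(x)=\int z(x,y)|\phi(y)|^2dy$ and $\bar z=\langle\phi,z_\phi\phi\rangle$. Then $\mathcal V=\mathcal V[z]$ changes $j$ by at most two, and

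$$\begin{aligned}\|\Pi_j(\mathcal V-N\bar z/2)\Pi_j\|&\lesssim j+\kappa j^2/N,\\ \|\Pi_{j+1}(\mathcal V-d\Gamma(z_\phi))\Pi_j\|&\lesssim(\kappa/N)^{1/2}(j+1)^{3/2},\\ \|\Pi_{j+2}\mathcal V\Pi_j\|&\lesssim j+\kappa.\end{aligned}$$

*Proof.* Insert $p+q$ for both atoms on both sides of $z$, and use $\||z|^{1/2}p_2\|\lesssim1$ and $\|zp_2\|\lesssim\sqrt\kappa$.

In the diagonal block, the term without $q$ equals $\bar z(N-j)(N-j-1)/[2(N-1)]$. The terms with one $q$ on each side are $O(j)$, and the term with four is $O(\kappa j^2/N)$.

In the second block, the term with one $q$ equals $(1-\frac j{N-1})d\Gamma(qz_\phi p)$, and $\|d\Gamma(qz_\phi p)\Pi_j\|\lesssim\sqrt{N(j+1)}$. The term $q_1q_2zq_1p_2$ contributes $\lesssim N\frac{j+1}N\sqrt\kappa\sqrt{j/N}$.

The last block is $\frac1{2(N-1)}\iint\zeta(x,y)a_x^*a_y^*\,a(\phi)^2$, with $\zeta=(q\otimes q)(z\,\phi\otimes\phi)$. This kernel has operator norm $\lesssim1$ and squared Hilbert-Schmidt norm $\lesssim\kappa$. Cauchy-Schwarz in $x$ gives the bound $\sqrt{j+2}\sqrt{j+\kappa}$. ∎

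Summing the blocks, and using $\kappa\le1/\theta$, we obtain

$$\|\mathcal V\Psi\|/N\lesssim1+\kappa\|n_\phi\Psi\|,\qquad\pm(\mathcal V/N-\bar z/2)\lesssim\theta+n_\phi/\theta. \tag{9}$$

Put $h=\|H\Psi\|/N$. If $a$ is symmetric and bounded relative to $1-\Delta$, then $\pm a\lesssim1-\Delta$ by interpolation, and hence $d\Gamma(a)^2\lesssim d\Gamma(1-\Delta)^2$. With (9) this gives

$$\|F\Psi\|+\|d\Gamma(1-\Delta)\Psi\|/N\lesssim1+h+\kappa\|n_\phi\Psi\|. \tag{10}$$

For the current we have

$$|\langle P\rangle-v(\phi)|^2\lesssim(1+h)\,\alpha(\phi),\qquad\|(P-v(\phi))\Psi\|^2\lesssim N^{-1}+\|n_\phi\Psi\|\big(1+h+\kappa\|n_\phi\Psi\|\big). \tag{11}$$

To see this, let $a=\pi_k-v_k(\phi)$, so that $pap=0$. The part $paq+qap$ is bounded and is covered by (8). For the remaining part, the first estimate follows from Cauchy-Schwarz and $d\Gamma(1-\Delta)\lesssim H+CN$. The second follows from $d\Gamma(qaq)^2\le d\Gamma(q)\,d\Gamma((qaq)^2)$ and (10).

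One operator will control both the depletion and the force:

$$\mathcal A_\phi=H/N-E(\phi)+C_1(\theta+n_\phi/\theta).$$

For $C_1$ large enough and admissible $\phi,\phi'$,

$$\mathcal A_\phi\ge\theta+n_\phi/\theta,\qquad\pm(F_k-f_k(\phi))\lesssim\mathcal A_\phi,\qquad\mathcal A_{\phi'}\lesssim\mathcal A_\phi+\|\phi-\phi'\|^2/\theta. \tag{12}$$

Indeed, $\pm(a-\langle\phi,a\phi\rangle-qaq)\lesssim\theta+q/\theta$ for the one-body parts of $H$ and $F_k$, while (9) handles the pair parts. Hence $\mathcal A_\phi$ also dominates $d\Gamma(q(-\Delta)q)/(2N)$, which controls the $qaq$ part of $F_k$. The last inequality follows from (8) and the Lipschitz property of $E$.

## IV. Random potential: the unitary unraveling

The master equation underlying (1) has a second unraveling,

$$d\chi=-iH\chi\,dt-iL\chi\circ dB,\qquad\chi_0=\phi_0^{\otimes N},$$

with $B$ a Brownian motion. Its propagator $U_{t,s}$ is unitary. In both unravelings the drift of $\langle A\rangle$ is $\langle\mathcal LA\rangle$, where $\mathcal LA=i[H,A]-\frac12\sum_k[L_k,[L_k,A]]$. In particular,

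$$\mathcal LH=\tfrac N2\operatorname{tr}\mathcal G,\qquad\mathcal L(H^2)=\tfrac N2\{H,\operatorname{tr}\mathcal G\}+N^2\sum_kP_k^2\lesssim H^2+N^2.$$

So $e^{-Ct}(1+h_t^2)$ is a nonnegative supermartingale, and $h_0\lesssim1$ by (9). With $h_*=\sup_{t\le T}h_t$, in both unravelings

$$\mathbb E h_t^2\lesssim1,\qquad\mathbb P(h_*>\lambda)\lesssim\lambda^{-2}. \tag{13}$$

**Lemma 3.** On the event $\Omega_t=\{\sup_{s\le t}|B_s|\le R+3\}$,

$$\|n_{\phi_t[B]}\chi_t\|\lesssim\theta^2,\qquad\|(P-v_t[B])\chi_t\|^2\lesssim\theta^2(1+h_*).$$

Moreover, $\mathbb E\big[1_{\Omega_t}\langle\chi_t,\mathcal A_{\phi_t[B]}\chi_t\rangle\big]\lesssim\theta$.

*Proof.* The vectors $e^{iL\cdot B_t}\chi_t$ and $u_t$ evolve with the same one-body magnetic operator. Hence, for $\hat y=\sum_jy(j)\Pi_j$ built on $\phi_t[B]$,

$$\tfrac d{dt}\langle\hat y\rangle=\big\langle i[\mathcal V-d\Gamma(w_N*|\phi|^2),\hat y]\big\rangle.$$

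Following [11], we choose a truncated weight, $y(j)=\min\{\kappa(j+\kappa)/N,1\}^2$. Its increments over one or two steps are $\lesssim y(j)/(j+\kappa)$, and they vanish for $j\ge N/\kappa$. For smaller $j$, the off-diagonal blocks in Lemma 2 are $\lesssim j+\kappa$. Thus $\frac d{dt}\langle\hat y\rangle\lesssim\langle\hat y\rangle$. Since $n_\phi^2\le\hat y$ and $y(0)=\kappa^4/N^2\le\theta^4$, the first bound follows. The second then follows from (11).

Both bounds hold up to the exit time of $B$ from the ball of radius $R+4$. By (5), the difference $\langle H\rangle/N-E(\phi_t[B])$ starts at zero and has differential

$$-(\langle P\rangle-v)\cdot dB+\tfrac12\operatorname{tr}(\langle\mathcal G\rangle-G)\,dt.$$

Stopped at that exit time, it is $O(\theta)$ in $L^1$, by Itô's isometry, (8) and (13). This proves the last bound. ∎

## V. Persistence of the condensate: the backaction is contained in the record

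We now estimate the random potential from the record. Let $t_m=m\tau$, and on $[t_{m-1},t_m]$ put

$$\omega_m(s)=6\tau^{-3}(s-t_{m-1})(t_m-s),\qquad\sigma_m=-\omega_m',\qquad X_m=\frac1{2N}\int\sigma_m\,dY^\eta.$$

Then $\int\omega_m=1$, $\int\sigma_m=0$ and $N^{-2}\int\sigma_m^2=12\tau$.

Define a step path $\hat b$, equal to $\hat b_m$ on $[t_m,t_{m+1})$, by $\hat b_0=0$ and

$$\hat b_m=G(u_{t_m}[\hat b])^{-1}\big(v(u_{t_m}[\hat b])-X_m\big). \tag{14}$$

The right side involves only earlier values of $\hat b$. The path is adapted to $Y^\eta$, and $v_{t_m}[\hat b]=X_m$ by (4). Let $\nu$ be the first index with $|\hat b_\nu|>R$, and put

$$k_t=1_{\{\nu>t/\tau\}}\langle\Psi_t,\mathcal A_{\phi_t[\hat b]}\Psi_t\rangle.$$

**Proposition 4.** For every $R$, $\mathbb Ek_t\lesssim\theta$. Moreover, $\limsup_N\mathbb P(\nu\le T/\tau)\to0$ as $R\to\infty$.

*Proof.*

*Step 1: relating the two unravelings.* In the linear form of (1) [15], $Y$ has the Wiener law and

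$$d\psi=\big(-iH-\tfrac12\textstyle\sum_kL_k^2\big)\psi\,dt+L\psi\cdot dY.$$

The physical law of $Y$ has density $\|\psi_t\|^2$, and $\Psi_t=\psi_t/\|\psi_t\|$. The Itô equation for $\chi$ is the same, with $-iL\chi\cdot dB$ as its noise term. Iterating both equations shows that $\chi_t=\mathfrak F\psi_t$. Here $\mathfrak F$ is the unitary Fourier-Wiener transform, which multiplies the $j$-th Wiener chaos by $(-i)^j$ [16].

On Wiener space, multiplication by $\int\sigma\,dY$ is $a(\sigma)+a^*(\sigma)$, where $a(\sigma)$ is the derivative along the path $\int_0^\cdot\sigma$. Conjugation by $\mathfrak F$ turns it into

$$i\big(a(\sigma)-a^*(\sigma)\big)=2ia(\sigma)-i\int\sigma\,dB.$$

Duhamel's formula gives $a(\sigma)\chi_t=-i\int\sigma(s)U_{t,s}L\chi_s\,ds$. Since $L$ commutes with the noise, $\frac d{ds}U_{t,s}L\chi_s=NU_{t,s}P\chi_s$. Integrating by parts, we find for $t\ge t_m$

$$X_m\chi_t=\int\omega_m(s)\,U_{t,s}P\chi_s\,ds+\xi_m\chi_t, \tag{15}$$

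where $\xi_m=(2N)^{-1}\int\sigma_m\big(-i\,dB+(\eta^{-1}-1)^{1/2}dY'\big)$ has mean square $\lesssim\tau$.

*Step 2: a joint law.* The record and $B$ do not commute. However, each $\sigma_m$ is orthogonal to all step functions on the grid. So the $X_m$ and the grid values $B_{t_j}$ act on different tensor factors of Fock space, and they have a joint spectral law $\mathbb P^*$ in the state $\chi_t$. Its $X$ marginal is the physical law, and its $B$ marginal is the Wiener law. Operator inequalities for the atoms may be applied pointwise in these commuting variables.

Let $b$ be the step path with $b_0=0$ and $b_m=B_{t_{m-1}}$. Let $\mu$ be the first index with $|b_\mu|>R+1$, and put $\rho_m=X_m-v_{t_m}[b]$. We claim that

$$\mathbb E^*\big[1_{\{\mu\ge m\}}|\rho_m|^2\big]\lesssim\theta^2,\qquad\sum_m\mathbb E^*\big[1_{\{\mu=m\}}|\rho_m|^2\big]\lesssim\theta^2. \tag{16}$$

These expectations are squared norms of $\rho_m\chi_t$ restricted to events in $B$, so we can estimate them path by path. Let $o_m$ be the oscillation of $B$ on $[t_{m-1},t_m]$.

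If all $o_j\le1$ and $\mu\ge m$, then $|B|\le R+3$ up to time $t_m$. Equations (4), (6), (15) and Lemma 3 then give

$$\|\rho_m\chi_t\|^2\lesssim\theta^2(1+h_*)+\Big(\int_0^T|B-b|\Big)^2+o_m^2+|\xi_m|^2.$$

The first two terms do not depend on $m$. The last two are independent of the event $\{\mu=m\}$. All four have mean $\lesssim\theta^2$, so they contribute as claimed in (16).

The event that some $o_j>1$ has probability $\lesssim\tau^{-1}e^{-c/\tau}$. On it we use the crude bound $\|\rho_m\chi_t\|^2\lesssim1+h_*+\sup|B|^2+|\xi_m|^2$, valid for $\mu\ge m$. By (13) and Hölder's inequality, its contribution is smaller than any power of $\theta$. This proves (16).

*Step 3: inversion.* We have $\rho_m=v_{t_m}[\hat b]-v_{t_m}[b]$. Therefore (6) and the discrete Gronwall lemma give

$$|b_m-\hat b_m|\lesssim|\rho_m|+\tau\sum_{j<m}|\rho_j|\qquad(m\le\mu,\ m<\nu). \tag{17}$$

On the event $Q=\{\mu\le t/\tau<\nu\}$, the left side exceeds one at $m=\mu$. By (16), $\mathbb P^*(Q)\lesssim\theta^2$.

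By Step 1, $\mathbb Ek_t$ is the expectation of $1_{\{\nu>t/\tau\}}\mathcal A_{\phi_t[\hat b]}$ in $\chi_t$. On $Q$ we use $\mathcal A\le H/N+C/\theta$. By (13), this part contributes

$$\lesssim\mathbb P^*(Q)^{1/2}+\mathbb P^*(Q)/\theta\lesssim\theta.$$

On the remaining part both $\mu$ and $\nu$ exceed $t/\tau$. There (12), (16) and (17) let us replace $\hat b$ by $b$ at a cost $O(\theta)$. By positivity we then drop the condition on $\nu$, which leaves a function of $B$ alone. When all $o_j\le1$, (6) and (12) let us replace $b$ by $B$ at a further cost $O(\theta)$, and Lemma 3 applies. Large oscillations are negligible as before. Hence $\mathbb Ek_t\lesssim\theta$.

*Step 4: the estimator stays bounded.* Take $t=T$. Choose $R_0$ with $\mathbb P(\sup|B|>R_0)\le\varepsilon$, and let $R>R_0$. Consider the event on which $\max_m|b_m|\le R_0$ and $\nu\le T/\tau$.

By (6), (16) and (17), $\|u_{t_\nu}[\hat b]-u_{t_\nu}[b]\|\to0$ in probability on this event. Outside a set of vanishing probability, (14) therefore gives

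$$R<|\hat b_\nu|\le C_0(1+|\rho_\nu|),$$

where $C_0$ depends on $R_0$ but not on $R$. Estimate (16), used with radius $R_0$, bounds the mean of $\sum_m|\rho_m|^2$ on this event by $C_0'\theta^2T/\tau=C_0'T$. Chebyshev's inequality gives

$$\limsup_N\mathbb P(\nu\le T/\tau)\le\varepsilon+O(R^{-2}).$$

Since $\varepsilon$ is arbitrary, the proof is complete. ∎

The gas is thus condensed in an orbital computed from the record. It remains to show that this orbital follows (2).

## VI. Strong measurement: squeezing and current noise

From now on $\phi_t=\phi_t[-W]$, $G=G(\phi_t)$ and $\alpha_t=\alpha(\phi_t)$, and expectations refer to $\Psi_t$. Equation (1) gives

$$d\langle P\rangle=\langle F\rangle\,dt+D\,dW,\qquad D_{kl}=\langle\{P_k,\delta L_l\}\rangle. \tag{18}$$

In view of (5), we must show that $D$ is close to $G$.

**Proposition 5.** Let $S\le T$ be a stopping time such that $|W|\le R$ on $[0,S]$. Then

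$$\mathbb E\int_0^S|D-G|^2dt+\mathbb E\int_{\tau\wedge S}^S\big|N^{-1/2}V-\tfrac12G^{1/2}\big|^2dt\lesssim\theta^2+\mathbb E\int_0^S\alpha_t\,dt.$$

*Proof.* For a fixed operator $Z$, Itô's formula shows that $\|\delta Z\Psi\|^2$ has drift

$$2\operatorname{Re}\langle\delta Z\Psi,(\mathcal LZ)\Psi\rangle+\sum_l\Big(\|[L_l,Z]\Psi\|^2-|\langle\{Z,\delta L_l\}\rangle|^2\Big). \tag{19}$$

We also have $\mathcal LL=NP$ and $\mathcal LP=F$.

*The interval $[0,\tau]$.* For $Z=P$, the drift is at most

$$\tau^{-1}\|\delta P\Psi\|^2+\tau\|F\Psi\|^2+C-|D|^2.$$

By (10) and (13), $\tau\,\mathbb E\|F\Psi\|^2\lesssim1$. The initial variance is $O(1/N)$, so Gronwall's lemma yields

$$\mathbb E\|\delta P\Psi_\tau\|^2+\mathbb E\int_0^\tau|D|^2\lesssim\tau.$$

For $Z=L$, the mean $r=\mathbb E\operatorname{tr}V$ obeys $r'\le N\,\mathbb E|\operatorname{tr}D|-4r^2/M$. Hence $\tilde r=r-N\int_0^t\mathbb E|\operatorname{tr}D|$ obeys $\tilde r'\le-4\tilde r_+^2/M$. It follows that $r(\tau)\le M/(4\tau)+CN\tau\lesssim N\tau$.

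*Later times.* As in [12], we use a complex combination of position and momentum, now with a matrix coefficient that follows the orbital:

$$Z=P-\mathsf cL,\qquad\mathsf c=(1+i)(G/N)^{1/2},\qquad\Lambda=\|\delta Z\Psi\|^2.$$

Since $G(\phi_t)=G(u_t)$, Lemma 1 shows that $\mathsf c$ is Lipschitz in time up to $S$, with $|\dot{\mathsf c}|\lesssim\theta^2$. The bounds on $[0,\tau]$ give $\mathbb E[1_{\{S>\tau\}}\Lambda_\tau]\lesssim\theta^2$.

Put $\Gamma_{kl}=\langle\delta L_l\Psi,\delta Z_k\Psi\rangle$. We have

$$[L_l,Z_k]=i\mathcal G_{kl},\qquad\langle\{Z_k,\delta L_l\}\rangle=2\Gamma_{kl}-i\langle\mathcal G_{kl}\rangle,\qquad\mathcal LZ=F-N\mathsf cZ-2iGL.$$

Write $A:A'=\sum_{kl}A_{kl}A'_{kl}$. By (19), the drift of $\Lambda$ is exactly

$$\begin{aligned}&-2\sqrt N\sum_{kl}(G^{1/2})_{kl}\langle\delta Z_k\Psi,\delta Z_l\Psi\rangle-4|\Gamma|^2+\sum_{kl}\|\delta\mathcal G_{kl}\Psi\|^2\\&\quad+4(\langle\mathcal G\rangle-G):\operatorname{Im}\Gamma+2\operatorname{Re}\langle\delta Z\Psi,F\Psi\rangle-2\operatorname{Re}(\dot{\mathsf c}:\bar\Gamma).\end{aligned}$$

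The first term is at most $-c\Lambda/\theta^2$. It absorbs the force term at a cost $C\theta^2\|F\Psi\|^2$, which is $\lesssim\theta^2(1+h^2)+\alpha_t$ by (10). Using (8) for $\mathcal G$ and Young's inequality, we find that the drift is at most

$$-2|\Gamma|^2+C\big[\theta^2(1+h^2)+\alpha_t\big].$$

Since $\Lambda\ge0$, localization and (13) give

$$\mathbb E\int_{\tau\wedge S}^S|\Gamma|^2\lesssim\theta^2+\mathbb E\int_0^S\alpha_t.$$

Finally, $2\Gamma=D+i\langle\mathcal G\rangle-2\mathsf cV$. Its real and imaginary parts give

$$D-\langle\mathcal G\rangle=2\operatorname{Re}\Gamma-2\operatorname{Im}\Gamma,\qquad2N^{-1/2}G^{1/2}V=\langle\mathcal G\rangle-2\operatorname{Im}\Gamma.$$

Together with (8) and $G\ge c$, these identities prove the claim. ∎

## VII. SGP equation versus exact evolution

We can now prove the theorem. Given $\varepsilon$, choose $R$ and then $\lambda$ so that the event

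$$\Xi=\Big\{\nu>T/\tau,\quad\sup_{t\le T}|W_t|\le R,\quad h_*\le R,\quad\int_0^Tk_t\,dt\le\lambda\theta\Big\}$$

has probability at least $1-\varepsilon$ for large $N$. This is possible by Proposition 4 and (13). Constants may now depend on $\lambda$. Put

$$d_t=\|\phi_t[\hat b]-\phi_t\|,\qquad e_t=\langle P\rangle_t-v(\phi_t),\qquad\mathcal M_t=\int_0^t(D-G)\,dW.$$

**Parts (a) and (b).** On $\Xi$, (11) and (12) give

$$\alpha(\phi_t[\hat b])\le\theta k_t,\qquad|\langle P\rangle_t-v_t[\hat b]|\lesssim\sqrt{\theta k_t},\qquad|\langle F\rangle_t-f(\phi_t)|\lesssim k_t+d_t.$$

Subtracting (5), with $B=-W$, from (18), and using (7), we obtain

$$|e_t|\lesssim\theta+\int_0^td_s\,ds+|\mathcal M_t|,\qquad d_t\lesssim\sqrt{\theta k_t}+\theta+|e_t|+\int_0^t|e_s|\,ds.$$

Gronwall's lemma and (8) then yield, on $\Xi$,

$$\alpha_t+d_t^2\lesssim\theta k_t+\theta^2+|\mathcal M_t|^2+\int_0^t|\mathcal M_s|^2ds. \tag{20}$$

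In particular, for a deterministic constant $C_2$ and all $t\le T$,

$$\int_0^t\alpha_s\,ds\le C_2\Big(\theta^2+\int_0^t|\mathcal M_s|^2ds\Big). \tag{21}$$

The event $\Xi$ depends on the future, but both sides of (21) are continuous and adapted. Let $S$ be the first time at which (21) fails or $|W|>R$, capped at $T$. Then $S$ is a stopping time, and $S=T$ on $\Xi$. Itô's isometry and Proposition 5 give

$$\mathbb E|\mathcal M_{t\wedge S}|^2\lesssim\theta^2+\mathbb E\int_0^{t\wedge S}\alpha_s\,ds\lesssim\theta^2+\int_0^t\mathbb E|\mathcal M_{s\wedge S}|^2ds.$$

Hence $\mathbb E|\mathcal M_{t\wedge S}|^2\lesssim\theta^2$. Inserting this in (20) gives $\mathbb E[1_\Xi(\alpha_t+d_t^2)]\lesssim\theta^2$, which proves (a) for $\gamma_t$. Proposition 5 now gives (b).

The orbital $\phi_t[\hat b]$ and the event $\{\nu>t/\tau\}$ are determined by $Y^\eta$ up to time $t$. On that event, the depletion of $\gamma_t^\eta$ from $\phi_t[\hat b]$ therefore has the same mean as that of $\gamma_t$, which is $O(\theta^2)$. The bound on $d_t$ and (8) prove (a) for $\gamma^\eta_t$.

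**Part (c).** Let $\varphi$ be a top eigenvector of $\gamma_t$, so that $\alpha(\varphi)\le\alpha_t$. Put $a=i[\ell_1,|\varphi\rangle\langle\varphi|]$ and $A=d\Gamma(a)/N$.

One has $\langle\varphi,i[a,\ell_1]\varphi\rangle=2\operatorname{Var}_\varphi(\ell_1)$. The projections on $\varphi$ and on $\phi_t$ are both within $O(\sqrt{\alpha_t})$ of $\gamma_t$ in trace norm. So by Lemma 1, $\langle i[A,L_1]\rangle\ge c$ whenever $\alpha_t$ is small enough. The uncertainty relation and (8) then give

$$\big(\alpha(\varphi)+N^{-1}\big)V_{11}\gtrsim1.$$

By (a) and (b), with probability arbitrarily close to one, $\alpha_t$ is small enough and $V_{11}\lesssim\sqrt N$ outside a set of times of measure $O(\theta^2)$. At all other times $\alpha(\varphi)\gtrsim N^{-1/2}$.

**Part (d).** Since $w$ is even, $\|w_N*|u|^2-g|u|^2\|\lesssim N^{-2\beta}\||u|^2\|_{H^2}$. By Lemma 1 and Gronwall's lemma, the two orbitals differ by $O(N^{-2\beta})$ in $L^2$ on $\Xi$. Now apply (8). ∎

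We end by comparing with the equation of [1]. In our notation it reads

$$d\tilde\phi=-i\big[-\tfrac12\Delta+U+g|\tilde\phi|^2\big]\tilde\phi\,dt-\tfrac12\sum_k\tilde\ell_k^{\,2}\tilde\phi\,dt+\sum_k\tilde\ell_k\tilde\phi\,dW_k,\qquad\tilde\ell_k=\ell_k-\langle\tilde\phi,\ell_k\tilde\phi\rangle. \tag{22}$$

Replacing $dW$ by $i\,dW$ in the noise term gives the contact form of (2), up to a global phase.

The two equations make different predictions for the image itself. For $\beta>0$, part (d) shows that the finite-dimensional laws of $\langle L_1\rangle_t/N$ converge to those of $\int\ell_1|\phi_t|^2$. This process is continuously differentiable in time. For any continuous $H^2$ solution of (22), the process $\int\ell_1|\tilde\phi_t|^2$ has quadratic variation

$$4\sum_l\int_0^t\operatorname{Cov}_{\tilde\phi_s}(\ell_1,\ell_l)^2\,ds>0.$$

The two laws are therefore mutually singular on every interval $[0,t]$. Equation (22), which was proposed only for weak measurements, cannot be extended to a fixed measurement strength.

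## VIII. Conclusions

Strong imaging does not destroy the mean-field description of a Bose gas. It reduces the variance of the measured modes to $\frac12\sqrt N\,G^{1/2}$, which turns the lattice estimate $\sigma\propto n^{1/4}$ of [1] into an asymptotic law along the nonlinear trajectory. The squeezing costs of order $\sqrt N$ depleted atoms, a vanishing fraction of the gas. At the same time, the record resolves the currents generated by the backaction, and so reveals the random phase imprinted on the cloud. The phase-noise picture of [5,6] thus holds for the conditional one-body state, with the noise given run by run by the innovation.

The proof treats finitely many imaged modes, finite times and $\beta\le1/8$. Like the SGP equation of [1], it omits the loss of atoms by photon scattering. Kernels of infinite rank and interactions of shorter range are not covered.
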